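\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\title{An Integrability Criterion for\\ Locally Exponential Lie Triple Systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{example}[definition]{Example}
\newtheorem{remark}[definition]{Remark}
\theoremstyle{plain}
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{proposition}[definition]{Proposition}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{corollary}[definition]{Corollary}

\newcommand{\NN}{\mathbb N}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\RR}{\mathbb R}
\newcommand{\CC}{\mathbb C}
\newcommand{\fm}{\mathfrak m}
\newcommand{\fn}{\mathfrak n}
\newcommand{\fg}{\mathfrak g}
\newcommand{\fh}{\mathfrak h}
\newcommand{\fz}{\mathfrak z}
\newcommand{\fc}{\mathfrak c}
\newcommand{\fd}{\mathfrak d}
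\newcommand{\cF}{\mathcal F}
\newcommand{\cN}{\mathcal N}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Exp}{Exp}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\Lts}{Lts}
\DeclareMathOperator{\per}{per}
\DeclareMathOperator{\pr}{pr}

\begin{document}
\maketitle

\begin{abstract}
We attach a period group to every locally exponential Lie triple system, on an arbitrary locally convex space, and prove that its discreteness is necessary and sufficient for the system to come from a locally exponential symmetric space. This contains Klotz's criterion for Banach--Lie triple systems and the enlargeability criterion for locally exponential Lie algebras. It also covers systems that belong to no locally exponential symmetric Lie algebra. As an application, we find a real Banach--Lie algebra $\fh$ such that $\fh$ and the triple system $i\fh$ are integrable, but $\fh_\CC$ is not.
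\end{abstract}

\section{Introduction}

Following O.~Loos \cite{Loo69}, one can describe a \emph{symmetric space} as a manifold with a smooth product $x\cdot y=\mu_x(y)$ for which every $\mu_x$ is an automorphism, squares to the identity and has $x$ as an isolated fixed point. This makes sense over any locally convex model space, and the tangent space at a base point is still a Lie triple system (cf.\ \cite{BN05} and \cite{Ber08}). We ask which Lie triple systems arise in this way.

All finite-dimensional ones do (cf.\ \cite{Loo69}). For a Banach--Lie triple system $\fm$, the question was answered by M.~Klotz \cite[Th.~3.48]{Klo12}. Building on the corresponding theory for Banach--Lie algebras (cf.\ \cite{EK64} and \cite{GN03}), he defined a period group $\Pi(\fm)$ in the center $\fz(\fm)$ and showed that $\fm$ is integrable exactly when $\Pi(\fm)$ is discrete. He also showed that this is equivalent to the integrability of $\fg$, and to the discreteness of $\Pi(\fg)$, for any symmetric Banach--Lie algebra $\fg=\fg_+\oplus\fm$ with $\fz(\fg)=\fz(\fm)$.

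For Lie algebras, the theory reaches beyond Banach spaces. A Mackey complete locally exponential Lie algebra belongs to a locally exponential Lie group if and only if its period group is discrete (cf.\ \cite[Th.~VI.1.8]{Nee06}); the period group in the locally exponential setting is treated in detail by H.~Gl\"ockner and K.-H.~Neeb in \cite[Sec.~15.5]{GN26}. We know of no such result for Lie triple systems.

In this paper, we prove a common generalization of the two criteria. We call a locally convex Lie triple system $\fm$ \emph{locally exponential} if its bracket comes from a local symmetric space structure in exponential coordinates. Every Banach--Lie triple system has this property, and so must the Lie triple system of any symmetric space with exponential charts. For such an $\fm$, with no completeness assumption, we show that $\fm/\fz(\fm)$ integrates to a 1-connected symmetric space $M_{\ad}$, and we construct a homomorphism
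$$\per_\fm\colon \pi_2(M_{\ad})\rightarrow\fz(\fm).$$
Our main result (Theorem~\ref{th:main}) is that \emph{$\fm$ is the Lie triple system of a locally exponential symmetric space if and only if the image $\Pi(\fm)$ of $\per_\fm$ is discrete}. In the Banach case, this image is Klotz's period group.

The Banach proof does not carry over. It runs through a Lie algebra containing $\fm$, and there are integrable Fr\'echet--Lie triple systems that are not the odd part of any locally exponential symmetric Lie algebra (Example~\ref{ex:hyperbolic}). Instead, we first integrate $\fm$ to a universal abstract reflection space. We then determine which points of a $0$-neighborhood it identifies by letting the local symmetries act on vector fields. The main technical point is that all germs of infinitesimal automorphisms extend to one fixed neighborhood, although neither an inverse function theorem nor an existence theorem for differential equations is available.

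Several ingredients have classical models. Our abstract group is the fundamental group of a pseudogroup in the sense of A.~Haefliger (cf.\ \cite[Ch.~III.$\mathcal G$]{BH99}). The extension of Killing fields goes back to \cite{Nom60}, and Lemma~\ref{lem:central} is in the spirit of \cite{LT66}. Periods are described as central elements that become trivial in a universal integration in \cite{CF03}.

If $\fm$ does belong to a locally exponential symmetric Lie algebra $\fg=\fg_+\oplus\fm$, we show, with no condition on the centers, that
$$2\Pi(\fm)\ \subseteq\ \Pi(\fg)\cap\fm\ \subseteq\ \Pi(\fm).$$
In the Banach case, the second inclusion is \cite[Prop.~3.51]{Klo12}. It follows that all four of Klotz's conditions remain equivalent as soon as $\fz(\fg)\subseteq\fm$. This hypothesis cannot be replaced by the integrability of $\fg_+$. Our example for this also disproves the characterization of integrable complexifications stated in the arXiv version of \cite{Klo12}.

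\tableofcontents

\section{Basic Concepts and Local Theory}

\subsection{Lie Triple Systems and Symmetric Spaces}

Locally convex spaces are real and Hausdorff, but need not be complete. Smoothness is meant in the sense of Michal and Bastiani (cf.\ \cite{Nee06}). Manifolds are Hausdorff, but need not be paracompact. A \emph{disc} is an open convex symmetric $0$-neighborhood. For vector fields, we put $[\xi,\eta]:=d\eta\,\xi-d\xi\,\eta$.

By a \emph{Lie triple system}, we mean a locally convex space $\fm$ with a continuous trilinear bracket such that $[x,x,y]=0$, the cyclic sum of $[x,y,z]$ vanishes, and each $[x,y,\cdot]$ is a derivation of the bracket. \emph{Morphisms} are continuous. The \emph{center} is $\fz(\fm):=\{z\colon[z,\fm,\fm]=0\}$.

A \emph{reflection space} is a set with a product $x\cdot y=\mu_x(y)$ satisfying
\begin{equation}\label{eq:axioms}
x\cdot x=x,\qquad x\cdot(x\cdot y)=y,\qquad x\cdot(y\cdot z)=(x\cdot y)\cdot(x\cdot z).
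\end{equation}
Every group is a reflection space with $g\cdot h:=gh^{-1}g$. In particular, $\RR$ is one with $s\cdot t=2s-t$. A symmetric space $M$ is \emph{locally exponential} if, for each $b\in M$, there is a smooth map $\Exp_b\colon T_bM\to M$ with $\Exp_b(0)=b$ and $T_0\Exp_b=\id$ that is a homomorphism on each line through $0$ and a local diffeomorphism at $0$. All Banach symmetric spaces are locally exponential (cf.\ \cite[Sec.~2.2]{Klo12}).

\subsection{Local Multiplications}

\begin{definition}
A \emph{local multiplication} on a locally convex space $\fm$ consists of discs $U_0\supseteq U_1\supseteq\cdots$ and a smooth map $\mu\colon U_0\times U_0\to\fm$, $(x,y)\mapsto x\cdot y=\mu_x(y)$, such that
\begin{enumerate}
\item[(L1)] $U_{k+1}\cdot U_{k+1}\subseteq U_k$ for all $k$,
\item[(L2)] $(sx)\cdot(tx)=(2s-t)x$ whenever $sx,tx\in U_0$,
\item[(L3)] the identities (\ref{eq:axioms}) hold for $x,y,z\in U_1$.
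\end{enumerate}
\end{definition}

A locally exponential symmetric space induces a local multiplication on $T_bM$ through $\Exp_b$. Differentiating the axioms, we see that $T\mu$ is a local multiplication on $\fm\times\fm$ with discs $U_k\times\fm$.

Let $f$ map an open subset of $U_1$ into a set with a (possibly partial) product. We call $f$ \emph{multiplicative at $p$} if $f(y\cdot y')=f(y)\cdot f(y')$ for all $y,y'$ near $p$, and \emph{locally multiplicative} if this holds at every $p$. A \emph{local isomorphism} is a locally multiplicative diffeomorphism between open subsets of $U_1$. For example, if $a\in U_1$, then $\mu_a$ is an involutive local isomorphism of $U_1\cap\mu_a^{-1}(U_1)$.

Since $x\cdot0=2x$, a smooth map $f$ between two local multiplications that fixes $0$ and is multiplicative at $0$ is linear near $0$:
\begin{equation}\label{eq:linear}
f(x)\ =\ \lim_{n\to\infty}2^nf(2^{-n}x)\ =\ df(0)x .
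\end{equation}

The next two lemmas make no continuity assumption.

\begin{lemma}[Identity principle]\label{lem:identity}
Two locally multiplicative maps that agree on a non-empty open set coincide if their common domain is {\rm(1)} an open interval of $\RR$, or {\rm(2)} a disc $O\subseteq U_1$.
\end{lemma}
\begin{proof}
(1) Let $J$ be a maximal open interval on which the maps agree. If an end point $t_0$ of $J$ belonged to the domain, every $t$ near $t_0$ could be written as $2s-r$ with $r,s\in J$ near $t_0$. The maps would then agree near $t_0$, contradicting maximality.

(2) Suppose that the maps agree near $x$. By (1), they agree on $O\cap\RR x'$ for all $x'$ near $x$. Hence they agree near $a:=tx$ and near $2a$ for $0<t\leq\frac12$. Take $t$ so small that $a$ and $2a$ lie in an open $0$-neighborhood on which both maps are multiplicative. For $y$ near $0$, we have $y=a\cdot(a\cdot y)$ with $a\cdot y$ near $2a$. So the maps agree near $0$, and by (1) on all of $O$.
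\end{proof}

\begin{lemma}[Uniform multiplicativity]\label{lem:uniform}
Let $e$ be a map from $U_0$ into a reflection space, or a map of the form $x\mapsto(x,\xi(x))$ into $(U_0\times\fm,T\mu)$. Assume that $e$ is multiplicative at $0$ and that its restriction to each line through $0$ is locally multiplicative. Then $e$ is locally multiplicative on $U_1$, and $e(x\cdot y)=e(x)\cdot e(y)$ for all $x,y\in U_2$.
\end{lemma}
\begin{proof}
In both cases, the identities (\ref{eq:axioms}) hold for elements of $e(U_1)$. Let $\Omega\subseteq U_1$ be the open set of points at which $e$ is multiplicative. Let $x\in U_1$ and $a:=x/2$, and assume that $\Omega$ contains the segment $[0,a]$. We claim that it contains $[a,x]$. Since $0\in\Omega$, repeated doubling then gives $\Omega=U_1$.

The open set $O:=\{y\in U_1\colon a\cdot y\in\Omega\}$ contains $[a,x]$. On $O$, the map $f(y):=e(a)\cdot e(a\cdot y)$ is locally multiplicative, and it agrees with $e$ near $a$ because $a\in\Omega$. For $x'$ near $x$, the segment $[x'/2,x']$ lies in $O$ and $f=e$ near its initial point. By Lemma~\ref{lem:identity}(1), we have $f=e$ on this segment. These segments cover a neighborhood of $[a,x]$, which proves the claim.

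For $x\in U_2$, the maps $y\mapsto e(x\cdot y)$ and $y\mapsto e(x)\cdot e(y)$ are now locally multiplicative on $U_2$ and agree near $x$. By Lemma~\ref{lem:identity}(2), they coincide.
\end{proof}

As in \cite{Loo69}, we consider the maps and vector fields
$$\tau_x:=\mu_{x/2}\mu_0,\qquad \xi_v(y):=\frac{d}{dt}\Big|_{t=0}\tau_{tv}(y)=\tfrac12\partial_1\mu(0,-y)v\quad(v\in\fm).$$
They satisfy $\tau_{sx}(tx)=(s+t)x$, $\xi_v(0)=v$ and $\mu_0^*\xi_v=-\xi_v$.

\begin{lemma}\label{lem:flow}
If $sx,tx\in U_3$, then $\tau_{sx}\tau_{tx}=\tau_{(s+t)x}$ on $U_3$.
\end{lemma}
\begin{proof}
Fix $h\in\RR$ and consider those points $a_k:=khx$, $k\in\ZZ$, that lie in $U_3$. By (L3) and $a_k\cdot a_{k-1}=a_{k+1}$, the map $T:=\mu_{a_{k+1}}\mu_{a_k}|_{U_1}$ does not depend on $k$. Telescoping gives $\mu_{a_{k+j}}\mu_{a_k}=T^j$ on $U_3$ for $j\geq0$. Hence $\mu_{sx}\mu_{tx}|_{U_3}$ depends only on $s-t$, first for rational $s,t$ and then, by continuity, in general. Therefore $\tau_{sx}\tau_{tx}=\mu_{sx/2}\mu_{-tx/2}=\mu_{(s+t)x/2}\mu_0$ on $U_3$.
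\end{proof}

Differentiating, we obtain for $tx\in U_3$ and every smooth vector field $\xi$ on $U_1$ the following formulas on $U_3$:
\begin{equation}\label{eq:flow}
\frac{d}{dt}\tau_{tx}=\xi_x\circ\tau_{tx}=d\tau_{tx}\,\xi_x,\qquad
\frac{d}{dt}\tau_{tx}^*\xi=\tau_{tx}^*[\xi_x,\xi]=[\xi_x,\tau_{tx}^*\xi].
\end{equation}

\subsection{Derivations and Locally Exponential Lie Triple Systems}

A smooth vector field $\xi$ on an open subset of $U_1$ is a \emph{derivation} if $x\mapsto(x,\xi(x))$ is locally multiplicative, i.e., if
\begin{equation}\label{eq:derivation}
\xi(x\cdot y)\ =\ \partial_1\mu(x,y)\xi(x)+\partial_2\mu(x,y)\xi(y)
\end{equation}
near the diagonal. This says that $\xi\times\xi$ and $\xi$ are $\mu$-related, so brackets of derivations are derivations. Local isomorphisms carry derivations to derivations. We write $\fd$ for the Lie algebra of derivations on $U_1$ and $\fd_\pm$ for the $(\pm1)$-eigenspaces of $\mu_0^*$.

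\begin{proposition}\label{prop:derivations}
Every germ of a derivation at $0$ extends to a unique element of $\fd$. We have $\fd_-=\{\xi_v\colon v\in\fm\}$, and the elements of $\fd_+$ are linear.
\end{proposition}
\begin{proof}
Differentiating $\tau_{tv}(x\cdot y)=\tau_{tv}(x)\cdot\tau_{tv}(y)$ shows that $\xi_v$ satisfies (\ref{eq:derivation}) for all $x,y\in U_1$. Given a germ $\xi$, the germ $\xi-\xi_{\xi(0)}$ vanishes at $0$, so by (\ref{eq:linear}) it is that of a continuous linear map $D$. The linear map $x\mapsto(x,Dx)$ is multiplicative on lines by (L2) for $T\mu$. Thus $D\in\fd$ by Lemma~\ref{lem:uniform}. Uniqueness follows from Lemma~\ref{lem:identity}. Finally, $\xi=D+\xi_{\xi(0)}$ is the decomposition into eigenvectors of $\mu_0^*$.
\end{proof}

Since $[[\fd_-,\fd_-],\fd_-]\subseteq\fd_-$, the continuous bracket $[u,v,w]:=[[\xi_u,\xi_v],\xi_w](0)$ makes $\fm$ a Lie triple system. For $D\in\fd_+$, evaluation at $0$ gives $[\xi_w,D]=\xi_{Dw}$. In particular,
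\begin{equation}\label{eq:center}
z\in\fz(\fm)\quad\Longleftrightarrow\quad[\xi_z,\xi_v]=0\ \text{ for all }v\in\fm.
\end{equation}

\begin{definition}
A Lie triple system is \emph{locally exponential} if its bracket arises in this way from a local multiplication. It is \emph{integrable} if it is isomorphic to the system $\Lts(M,b)$ so obtained from a pointed locally exponential symmetric space.
\end{definition}

In the Banach case, $\Lts(M,b)$ and integrability have the same meaning as in \cite{Klo12}. We next show that the bracket determines the germ of $\mu$. Fix $x\in U_3$. For $0\leq t\leq1$, put $P_t:=d\tau_{-tx}(tx)=d\tau_{tx}(0)^{-1}$ and
$$Rv:=[v,x,x],\qquad S_tv:=tP_tv,\qquad C_tv:=P_t\xi_v(tx)=(\tau_{tx}^*\xi_v)(0).$$
Then $S_1$ is invertible and $\xi_v(x)=S_1^{-1}C_1v$.

\begin{lemma}[Jacobi equation]\label{lem:jacobi}
We have $S_t'=C_t$, $C_t'=S_tR$ and $C_t''=RC_t$. Every smooth solution $J\colon[0,1]\to\fm$ of $J''=RJ$ satisfies $J(t)=C_tJ(0)+S_tJ'(0)$.
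\end{lemma}
\begin{proof}
Differentiating $\tau_{sx}(tx)=(s+t)x$ with respect to $x$ gives
$$(s+t)v\ =\ \tfrac s2\,\partial_1\mu(\tfrac s2x,-tx)v+t\,d\tau_{sx}(tx)v .$$
Apply $P_{s+t}$, use $P_{s+t}\,d\tau_{sx}(tx)=P_t$ (Lemma~\ref{lem:flow}), and differentiate at $s=0$. The result is $S_t'v=P_t\xi_v(tx)=C_tv$.

The field $D:=[\xi_x,\xi_v]$ is linear with $Dx=Rv$. By (\ref{eq:flow}), we get $C_t'v=P_tD(tx)=S_tRv$ and $C_t''v=[\xi_x,[\xi_x,\tau_{tx}^*\xi_v]](0)$. The latter equals $RC_tv$, since the germ of $\tau_{tx}^*\xi_v$ lies in $\xi_{C_tv}+\fd_+$.

Finally, the first two identities show that $s\mapsto C_{t-s}J(s)+S_{t-s}J'(s)$ has derivative zero on $[0,t]$. Compare its values at the end points.
\end{proof}

\begin{proposition}\label{prop:lie2}
Let $\fm$ and $\fm'$ carry local multiplications. A continuous linear map $A\colon\fm\to\fm'$ is a morphism of Lie triple systems if and only if it is multiplicative at $0$.
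\end{proposition}
\begin{proof}
If $A$ is multiplicative at $0$, then $\xi_v$ and $\xi_{Av}$ are $A$-related near $0$, so $A$ is a morphism.

Conversely, let $A$ be a morphism and $x\in U_3\cap A^{-1}(U_3')$. Denote the operators belonging to $Ax$ by $\widetilde R,\widetilde S_t,\widetilde C_t$. The curve $J(t):=AC_tv$ solves $J''=\widetilde RJ$ with $J(0)=Av$ and $J'(0)=0$. By Lemma~\ref{lem:jacobi}, we have $AC_t=\widetilde C_tA$, and hence $AS_t=\widetilde S_tA$. Thus $A\xi_v(x)=\xi_{Av}(Ax)$ for all $v$. For small $x,y$, it now follows from (\ref{eq:flow}) that $t\mapsto\tau_{-tAx}(A\tau_{tx}(y))$ is constant on $[0,1]$. So $A\tau_x(y)=\tau_{Ax}(Ay)$, which is the assertion.
\end{proof}

\subsection{Locally Exponential Symmetric Lie Algebras}\label{sec:algebras}

A locally convex Lie algebra $\fg$ is \emph{locally exponential} if it is the Lie algebra of a smooth local group law $*$ on a $0$-neighborhood with $(sx)*(tx)=(s+t)x$. It is \emph{enlargeable} if it is the Lie algebra of a locally exponential Lie group. Continuous homomorphisms respect $*$ near $0$ (cf.\ \cite[Sec.~IV.2]{Nee06}).

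Let $\theta$ be an involutive automorphism of a locally exponential Lie algebra $\fg$, with eigenspaces $\fg_\pm$. For small $x,y\in\fg_-$ and $a\in\fg$, put
\begin{equation}\label{eq:action}
x\cdot y:=\tfrac12\big(2x*(-2y)*2x\big),\qquad \lambda_a(y):=\tfrac12\big(a*2y*(-\theta a)\big).
\end{equation}
This defines a local multiplication on $\fg_-$ and a smooth local action $\lambda$ by local isomorphisms, with $\lambda_x=\tau_x$ for $x\in\fg_-$. The derived action is an antihomomorphism of Lie algebras that maps $v\in\fg_-$ to $\xi_v$. Hence $\fg_-$ is locally exponential for the bracket $[[u,v],w]$.

This applies to every Banach--Lie triple system $\fm$, through its standard embedding $S(\fm)$ (cf.\ \cite[Sec.~2.3]{Klo12}) and the Baker--Campbell--Hausdorff series. It also applies to $C^\infty(X,\fm)$ for such an $\fm$ and a compact manifold $X$. Applied to the flip on $\fg\times\fg$, it shows that $\fg$ itself, with $x\cdot y:=x*(-y)*x$, is a locally exponential Lie triple system $\fg^+$ with bracket $\frac14[[u,v],w]$.

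\begin{example}\label{ex:hyperbolic}
Not every locally exponential Lie triple system is of the form $\fg_-$. Let $\mathfrak p$ be the space of real symmetric traceless $2\times2$-matrices with $x\cdot y:=\frac12\log(e^{2x}e^{-2y}e^{2x})$. This is the hyperbolic plane in exponential coordinates. The Fr\'echet space $\fm:=\mathfrak p^\NN$ is then a symmetric space with $\Exp_0=\id$, so it is an integrable Lie triple system.

Suppose that $\fm=\fg_-$ with $\fg$ locally exponential. Let $u_n$ and $v_n$ be the matrices $\frac12\left(\begin{smallmatrix}1&0\\0&-1\end{smallmatrix}\right)$ and $\frac12\left(\begin{smallmatrix}0&1\\1&0\end{smallmatrix}\right)$ in the $n$-th factor. They tend to $0$, so $x_n:=2\pi[u_n,v_n]$ lies in the disc $U_3$ of $\fg^+$ for large $n$. In $\fg^+$, we have $[u_n,x_n,x_n]=-\pi^2u_n$. Lemma~\ref{lem:jacobi}, applied to $x_n$ and $J(t):=\sin(\pi t)u_n$, gives $S_1u_n=0$. This is impossible, since $S_1$ is invertible.
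\end{example}

\section{Integrability of Locally Exponential Lie Triple Systems}

Throughout this section, $\fm$ is a locally exponential Lie triple system and $\fz:=\fz(\fm)$. We first integrate $\fm$ to an abstract reflection space and then decide when this space is a manifold.

\subsection{The Center and the Adjoint Representation}

\begin{lemma}\label{lem:central}
For $x\in U_3$, the following are equivalent:
\begin{enumerate}
\item[\rm(a)] $x\in\fz$.
\item[\rm(b)] $\tau_x^*\xi_v=\xi_v$ on $U_3$ for all $v\in\fm$.
\item[\rm(c)] The germ of $\tau_x^*\xi_v$ at $0$ belongs to $\fd_-$ for all $v\in\fm$.
\end{enumerate}
\end{lemma}
\begin{proof}
The implication (a)$\Rightarrow$(b) follows from (\ref{eq:flow}) and (\ref{eq:center}), and (b)$\Rightarrow$(c) is trivial.

Assume (c) and put $D:=[\xi_x,\xi_v]\in\fd_+$. The germ of $\tau_x^*D=[\xi_x,\tau_x^*\xi_v]$ lies in $\fd_+$ and thus vanishes at $0$. This means $Dx=0$, so that $[\xi_x,D]=0$. By (\ref{eq:flow}), we obtain $\tau_{tx}^*D=D$ and then $\tau_x^*\xi_v=\xi_v+D$. Now (c) forces $D=0$, and (a) follows from (\ref{eq:center}).
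\end{proof}

\begin{lemma}\label{lem:normalize}
The local multiplication can be chosen such that $U_k+\fz=U_k$ for all $k$ and
\begin{equation}\label{eq:equivariant}
(x+z)\cdot(y+z')\ =\ x\cdot y+2z-z'\qquad(x,y\in U_0,\ z,z'\in\fz).
\end{equation}
\end{lemma}
\begin{proof}
Start with any local multiplication. Let $z\in\fz$ and $2x,y\in U_3$. By (\ref{eq:flow}) and (\ref{eq:center}), we have $\tau_{2x}^*\xi_z=\xi_z$, i.e., $\mu_x^*\xi_z=-\xi_z$ on $U_3$. Together with (\ref{eq:derivation}), this gives
$$\partial_2\mu(x,y)\xi_z(y)=-\xi_z(x\cdot y),\qquad\partial_1\mu(x,y)\xi_z(x)=2\xi_z(x\cdot y).$$
For $y=0$, the second equation reads $\xi_z(x)=\xi_z(2x)$, so $\xi_z$ has the constant value $z$ on $U_3$. Hence $\partial_1\mu(x,y)z=2z$ and $\partial_2\mu(x,y)z=-z$ for $x,y\in U_4$. By convexity, (\ref{eq:equivariant}) holds whenever $x,y,x+z,y+z'\in U_4$.

Therefore (\ref{eq:equivariant}) defines a smooth extension of $\mu|_{U_4\times U_4}$ to $(U_4+\fz)^2$. With the discs $U_{k+4}+\fz$, it inherits (L1)--(L3) from $\mu$ and from the reflection space $\fz$.
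\end{proof}

From now on, we fix such a multiplication and put $V:=U_4$. An \emph{inner map} is a composition $\varphi=\mu_{a_1}\cdots\mu_{a_n}$ with $a_i\in V$, where each $\mu_a$ is restricted to $V\cap\mu_a^{-1}(V)$. Its domain is open and $\fz$-invariant, and
\begin{equation}\label{eq:sign}
\varphi(y+z)\ =\ \varphi(y)+(-1)^nz\qquad(z\in\fz).
\end{equation}
For $z\in\fz$, the inner map $\tau_z$ is the translation $y\mapsto y+z$ of $V$.

The germs of inner maps, called \emph{inner germs}, form a groupoid over $V$. A \emph{monodromy} is a map $r$ from this groupoid to a group such that $r(\varphi\psi)=r(\varphi)r(\psi)$ for composable germs, and such that the value of $r$ on the germ at $p$ of a fixed inner map is a locally constant function of $p$.

\begin{proposition}\label{prop:adjoint}
There is a monodromy $\rho$ with values in $\GL(\fd)$ such that every inner germ $\varphi$ with $\rho(\varphi)=\id$ is the germ of a translation by an element of $\fz$.
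\end{proposition}
\begin{proof}
For $a\in U_2$ and $\xi\in\fd$, the field $\mu_a^*\xi$ is a derivation on $U_2$. By Proposition~\ref{prop:derivations} and Lemma~\ref{lem:identity}, it is the restriction of a unique $\rho_a\xi\in\fd$. The map $\rho_a$ is linear, and $\rho_a^2\xi=\xi$ holds near $a$, hence everywhere.

For a germ $\varphi$ of $\mu_{a_1}\cdots\mu_{a_n}$, put $\rho(\varphi):=\rho_{a_1}\cdots\rho_{a_n}$. Then $\varphi_*\xi=\rho(\varphi)\xi$ near the target of $\varphi$. By Lemma~\ref{lem:identity}, $\rho(\varphi)$ depends only on the germ, so $\rho$ is a monodromy.

Let $\varphi$ be an inner germ from $x$ to $y$ with $\rho(\varphi)=\id$, and let $a:=x/2$. The germ $\psi:=\mu_a\varphi\mu_a$ maps $0$ to $w:=a\cdot y\in U_3$ and preserves every $\xi\in\fd$, since $\rho_a^2=\id$. By (\ref{eq:linear}), we have $\psi=\tau_wA$ with a linear automorphism $A$ of $\fm$. Hence $\tau_w^*\xi_v=A_*\xi_v=\xi_{Av}$ near $0$ for all $v$. Lemma~\ref{lem:central} yields $w\in\fz$ and $A=\id$. So $\psi$ is the translation by $w$, and $\varphi$ is the translation by $-w$.
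\end{proof}

\subsection{The Universal Realization and the Period Group}

\begin{definition}
A \emph{realization} of $\fm$ is a map $e$ from $\fm$ to a reflection space that is a homomorphism on each line through $0$ and is multiplicative at $0$. The \emph{period group} of $\fm$ is
$$\Pi(\fm):=\{z\in\fz\colon e(z)=e(0)\text{ for every realization }e\}.$$
\end{definition}

By Proposition~\ref{prop:lie2}, these notions depend only on the Lie triple system. We abbreviate $\Pi:=\Pi(\fm)$; the name will be justified by Theorem~\ref{th:period} and Proposition~\ref{prop:banach}. By Lemmas~\ref{lem:identity} and~\ref{lem:uniform}, two realizations that agree on a non-empty open subset of $V$ coincide.

Let $G$ be the abstract group with one generator $[\varphi]$ for each inner germ $\varphi$, subject to the relations that make $\varphi\mapsto[\varphi]$ a monodromy. Thus every monodromy factors through a homomorphism on $G$. The classes of inner germs from $0$ to $0$ form a subgroup $K$. These germs are linear, so $\sigma:=[\mu_0]$ is central in $K$, and $\sigma^2=1$. Therefore
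$$Q:=Q(\fm):=G/K,\qquad gK\cdot hK:=g\sigma g^{-1}hK,$$
is a reflection space on which $G$ acts by automorphisms. Its base point is $o:=K$.

For $x\in V$, let $\exp(x)$ be the class of the germ of $\tau_x$ at $0$. If $sx$, $tx$ and $(s+t)x$ lie in $V$, then the domain of the inner map $\tau_{sx}$ contains the segment $[0,tx]$. Lemma~\ref{lem:flow} thus gives $\exp(sx)\exp(tx)=\exp((s+t)x)$. Hence $\exp$ extends uniquely to a map $\fm\to G$ that is a group homomorphism on each line through $0$. We put
$$E\colon\fm\to Q,\qquad E(x):=\exp(x)o.$$

\begin{lemma}\label{lem:Q}
We have:
\begin{enumerate}
\item[\rm(1)] For $x,y\in V$ and $g\in G$, the equation $gE(x)=E(y)$ holds if and only if $g$ is the class of an inner germ from $x$ to $y$.
\item[\rm(2)] The element $\exp(x)$ acts on $Q$ as $\mu_{E(x/2)}\mu_o$. The group $\langle\exp\fm\rangle$ acts transitively, and $E(\fm)$ generates $Q$.
\item[\rm(3)] The map $E$ is a realization.
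\end{enumerate}
\end{lemma}
\begin{proof}
(1) The inner germs from $x$ to $y$ are the germs $\tau_yA\tau_x^{-1}$, where $A$ is an inner germ from $0$ to $0$. Their classes form the set $\exp(y)K\exp(x)^{-1}$.

(2) For such an $A$ and small $x$, we have $A\tau_x=\tau_{Ax}A$ near $0$. Hence $[A]\exp(x)[A]^{-1}=\exp(Ax)$, first for small and then for all $x$. For $A=\mu_0$, this gives $\exp(x/2)\sigma\exp(-x/2)=\exp(x)\sigma$, which is the first assertion. By the proof of (1), $G$ is generated by $K$ and $\exp\fm$. Since $K$ normalizes $\langle\exp\fm\rangle$, the other assertions follow.

(3) By (2), we have $E(x)\cdot E(y)=\exp(2x)E(-y)$. So $E$ is a homomorphism on lines. For small $x,y$, the right-hand side equals $E(\tau_{2x}(-y))=E(x\cdot y)$ by (1).
\end{proof}

\begin{proposition}[Universal property]\label{prop:universal}
For each realization $e\colon\fm\to X$, there is a unique homomorphism $f\colon Q\to X$ with $f\circ E=e$. In particular, $\Pi=\{z\in\fz\colon E(z)=o\}$.
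\end{proposition}
\begin{proof}
Uniqueness follows from Lemma~\ref{lem:Q}(2). For existence, we may assume that $e(\fm)$ generates $X$. For an inner map $\varphi=\mu_{a_1}\cdots\mu_{a_n}$, put $\widehat\varphi:=\mu_{e(a_1)}\cdots\mu_{e(a_n)}\in\Aut(X)$. Lemma~\ref{lem:uniform} gives $\widehat\varphi\circ e=e\circ\varphi$ on the domain of $\varphi$. Hence each germ of $\varphi$ determines the realization $\widehat\varphi\circ e$, and therefore $\widehat\varphi$.

We obtain a monodromy, and thus an action of $G$ on $X$ by automorphisms, in which $K$ fixes $e(0)$ and $\sigma$ acts as $\mu_{e(0)}$. Then $f(gK):=g\,e(0)$ is a homomorphism. The realizations $f\circ E$ and $e$ agree on $V$, hence everywhere.
\end{proof}

Consequently, each automorphism $A$ of $\fm$ induces an automorphism $Q(A)$ of $Q$ with $Q(A)\circ E=E\circ A$. The sign in (\ref{eq:sign}) is a monodromy if $\fz\neq0$ and then defines a character $\varepsilon\colon G\to\{\pm1\}$. If $\fz=0$, we put $\varepsilon:=1$.

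\begin{proposition}\label{prop:fibers}
We have:
\begin{enumerate}
\item[\rm(1)] The map $\exp|_\fz$ is a group homomorphism. For $g\in G$, $z\in\fz$ and $x\in V$, it satisfies $g\exp(z)g^{-1}=\exp(\varepsilon(g)z)$ and $\exp(z)E(x)=E(x+z)$.
\item[\rm(2)] Its kernel is $\Pi$, and the inner germs of class $1$ are the germs of translations by elements of $\Pi$.
\item[\rm(3)] For $x,y\in V$, we have $E(x)=E(y)$ if and only if $y-x\in\Pi$.
\end{enumerate}
\end{proposition}
\begin{proof}
(1) Since $V$ is connected, all germs of the translation $\tau_z$ have class $\exp(z)$. Likewise, the class of an inner map is constant along each coset of $\fz$. The assertions follow from $\tau_z\tau_{z'}=\tau_{z+z'}$, from (\ref{eq:sign}) and from Lemma~\ref{lem:Q}(1).

(2) Since $\rho$ factors through $G$, Proposition~\ref{prop:adjoint} shows that the inner germs of class $1$ are the translations by elements of $\ker(\exp|_\fz)$. This kernel clearly lies in $\Pi$. Conversely, if $z\in\Pi$, then $E(0)=E(z)$, so there is an inner germ of class $1$ from $0$ to $z$. It must be $\tau_z$, whence $\exp(z)=1$.

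(3) This follows from (2) and Lemma~\ref{lem:Q}(1) with $g=1$.
\end{proof}

\subsection{Manifold Structures and Universal Coverings}

Let $\fc\subseteq\fz$ be a closed vector subspace, and denote the passage to $\fm/\fc$ by a bar. By (\ref{eq:equivariant}), the multiplication and all inner maps descend to $\fm/\fc$. The induced maps are smooth: their iterated directional derivatives are induced by those of the original maps, and they are continuous because the quotient map is open. So $\fm/\fc$ is locally exponential, and by Proposition~\ref{prop:lie2} its bracket is the quotient bracket.

\begin{proposition}\label{prop:manifold}
Assume that $\overline\Pi$ is discrete, and let $W\subseteq\overline V$ be a disc with $2W\cap\overline\Pi=\{0\}$. Then the orbit space $M:=Q/\exp(\fc)$ is a 1-connected locally exponential symmetric space with Lie triple system $\fm/\fc$. Its exponential map $\Exp$ is induced by $E$, and the maps $g\circ\Exp|_W$, $g\in G$, are diffeomorphisms onto open subsets.
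\end{proposition}
\begin{proof}
Since $\exp(\fc)$ is normal in $G$, the set $M$ inherits the product and the action of $G$. For $x\in\fm$ and $c\in\fc$, the images of $E(tx)$ and $E(t(x+c))$ in $M$ agree for small $t$, hence for all $t$. So $E$ induces a realization $\Exp\colon\fm/\fc\to M$. By Proposition~\ref{prop:fibers}, it is injective on $W$.

\emph{Charts.} Suppose that $h\Exp(\bar x)=g\Exp(\bar y)$ with $\bar x,\bar y\in W$. After changing $y$ by an element of $\fc$, we have $g^{-1}hE(x)=E(y)$. By Lemma~\ref{lem:Q}(1), $g^{-1}h$ is the class of an inner germ $\varphi$ from $x$ to $y$, and $g^{-1}h\circ E=E\circ\varphi$ near $x$. Thus the coordinate change is defined near $\bar x$ and is induced there by $\varphi$. We obtain a smooth atlas for which $G$ acts by diffeomorphisms. In particular, every symmetry is a diffeomorphism.

\emph{Smoothness of the product.} Let $\Sigma\subseteq M\times M$ be the open set of pairs near which the product is smooth. It is $G$-invariant and contains $(o,o)$, hence the diagonal. By Lemma~\ref{lem:Q}(2), it suffices to show that $(p,go)\in\Sigma$ implies $(p,g\exp(x)o)\in\Sigma$.

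Put $q_k:=g\exp(kx/n)o$, with $n$ so large that $(p,q_1)$ and $(q_1,q_0)$ lie in $\Sigma$. By invariance, $(p\cdot q_k,p\cdot q_{k-1})\in\Sigma$ for all $k$. For $(p',q')$ near $(p,q_{k+1})$, we have
$$p'\cdot q'\ =\ (p'\cdot q_k)\cdot\big(p'\cdot(q_k\cdot q')\big),$$
where $q_k\cdot q'$ is near $q_{k-1}$ and depends smoothly on $q'$. Hence $(p,q_{k-1}),(p,q_k)\in\Sigma$ implies $(p,q_{k+1})\in\Sigma$. By induction, $(p,q_n)\in\Sigma$.

Now $\Exp(2\bar x)=\Exp(\bar x)\cdot o$ shows that $\Exp$ is smooth everywhere, and Lemma~\ref{lem:Q}(2) shows that $M$ is connected. The fixed point $o$ of $\mu_o$ is isolated, because $\mu_o$ is $-\id$ in the chart at $o$.

\emph{The Hausdorff property.} Points of $M$ are closed, since they are closed in every chart. Suppose that a net $p_i$ converges to both $o$ and $q$. Eventually, $p_i=\Exp(w_i)$ with $w_i\to0$. The constant net $\Exp(w_i/2)\cdot p_i=o$ then converges to $o\cdot q$. So $o\cdot q=o$, i.e., $q=o$. By homogeneity, $M$ is Hausdorff.

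\emph{Simple connectedness.} By uniqueness of lifts, the universal covering $\widetilde M$ is a symmetric space (as in \cite[Prop.~3.1]{Klo12}), and $\Exp$ lifts to a smooth realization $\widetilde\Exp$. Let $f\colon Q\to\widetilde M$ be the homomorphism with $f(E(x))=\widetilde\Exp(\bar x)$. For $c\in\fc$, we have $f(\exp(c)p)=f(o)\cdot(f(o)\cdot f(p))=f(p)$, so $f$ factors through $M$. The induced homomorphism is a section of the covering, because $\im(\Exp)$ generates $M$. It is continuous near $o$, hence everywhere, since products of symmetries act transitively. So the covering is trivial.
\end{proof}

\begin{proposition}\label{prop:covering}
Let $(M,b)$ be a pointed connected locally exponential symmetric space with Lie triple system $\fm$. Then $\Pi$ is discrete, and the homomorphism $f\colon Q\to M$ with $f\circ E=\Exp_b$ is a universal covering. If $M$ is 1-connected, then $\Pi=\{z\in\fz\colon\Exp_b(z)=b\}$.
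\end{proposition}
\begin{proof}
The realization $\Exp_b$ is injective near $0$, so $\Pi$ is discrete. Thus $Q$ is a 1-connected symmetric space by Proposition~\ref{prop:manifold} with $\fc=0$. For each $g\in\langle\exp\fm\rangle$, there is a product $\widehat g$ of symmetries of $M$ with $f\circ g=\widehat g\circ f$. Hence $f$ is a local diffeomorphism.

If $p$ lies in the closure of $f(Q)$, then some curve $t\mapsto\Exp_p(tv)$ meets $f(Q)$. The parameters at which it does form an open reflection subspace of $\RR$, hence all of $\RR$. So $f(Q)$ is closed, and $f$ is surjective.

It remains to show that a neighborhood of $b$ is evenly covered. Let $p=go\in f^{-1}(b)$ with $g\in\langle\exp\fm\rangle$. Then $\widehat g$ fixes $b$, so $\widehat g\circ\Exp_b=\Exp_b\circ A$ for an automorphism $A$ of $\fm$, by (\ref{eq:linear}). Hence $\ell_p:=g\circ E\circ A^{-1}$ is a continuous lift of $\Exp_b$ with $\ell_p(0)=p$. If $f(q)=\Exp_b(x)$, then $t\mapsto\exp((t-1)x)q$ is a continuous lift of $t\mapsto\Exp_b(tx)$, so that $q=\ell_p(x)$ for $p:=\exp(-x)q$. For a disc $O$ on which $\Exp_b$ is an open embedding, the sets $\ell_p(O)$ are therefore the disjoint open sheets over $\Exp_b(O)$.

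The last assertion follows from Proposition~\ref{prop:universal}.
\end{proof}

\subsection{The Period Morphism}

Proposition~\ref{prop:manifold} always applies to $\fc=\fz$ and $W=\overline V$. Together with Proposition~\ref{prop:covering}, this gives:

\begin{corollary}
The Lie triple system $\fm/\fz$ is integrable, and $M_{\ad}:=Q/\exp(\fz)$ is, up to isomorphism, its unique 1-connected locally exponential symmetric space.
\end{corollary}

We now recover $\Pi$ from $\pi_2(M_{\ad})$. Since $\fm\to\fm/\fz$ is not assumed to have continuous local sections, we work with discontinuous ones.

Write $N:=M_{\ad}$, and let $\cN$ be its cover by the contractible open sets $N_g:=g\Exp(\overline V)$, $g\in G$. Let $\cF$ be the flabby sheaf of all $\fz$-valued functions on $N$. We regard each subgroup $\Gamma\leq\fz$ as the subsheaf of locally constant $\Gamma$-valued functions.

On a locally contractible space, paracompact or not, sheaf cohomology with constant coefficients is canonically isomorphic to singular cohomology (cf.\ \cite{Sel16} and \cite{Pet21}). Hence $H^1(N_g,\cF/\Gamma)\cong H^2(N_g,\Gamma)=0$, so that $\cN$ computes $H^1(N,\cF/\Gamma)$. With the Hurewicz Theorem, we get isomorphisms
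\begin{equation}\label{eq:cohomology}
\check H^1(\cN,\cF/\Gamma)\ \cong\ H^1(N,\cF/\Gamma)\ \cong\ H^2(N,\Gamma)\ \cong\ \operatorname{Hom}(\pi_2(N),\Gamma),
\end{equation}
which are natural in $\Gamma$.

Choose maps $x_g\colon N_g\to V$ with $g\Exp(\overline{x_g(p)})=p$. Given $g\in G$ and an inner germ $\varphi$ with source $x$, put $h:=g[\varphi]$ and $p:=h\Exp(\bar x)\in N_g\cap N_h$. By (\ref{eq:sign}), $\varphi$ is determined on a $\fz$-invariant neighborhood of $x$. By Lemma~\ref{lem:Q}(1), it lifts the coordinate change between $N_h$ and $N_g$. So
$$c(g,\varphi):=\varepsilon(g)\,(\varphi\circ x_h-x_g)$$
is an element of the stalk $\cF_p$. Using (\ref{eq:sign}) and $\varepsilon([\varphi])\varepsilon(h)=\varepsilon(g)$, we find
\begin{equation}\label{eq:cocycle}
c(g,\varphi\psi)=c(g,\varphi)+c(g[\varphi],\psi),\qquad c(g,\tau_z)=\varepsilon(g)z\quad(z\in\Pi).
\end{equation}

Every triple $(g,h,p)$ with $p\in N_g\cap N_h$ arises from some $\varphi$, as we saw when constructing the charts. Moving the source of $\varphi$ along $\fz$ does not change $c(g,\varphi)$. Two inner germs with the same source and class differ by a translation from $\Pi$ (Proposition~\ref{prop:fibers}(2)). Hence $c(g,\varphi)$ depends modulo $\Pi$ only on $(g,h,p)$. These germs glue to sections $c_{gh}$ of $\cF/\Pi$ over $N_g\cap N_h$, which form a \v Cech cocycle by (\ref{eq:cocycle}). Other choices of the $x_g$ change it by a coboundary.

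\begin{definition}
The \emph{period morphism} $\per_\fm\colon\pi_2(M_{\ad})\to\Pi\subseteq\fz$ is the homomorphism that corresponds to $(c_{gh})$ under (\ref{eq:cohomology}).
\end{definition}

As a map into $\fz$, it is determined by the image of the cocycle in $\cF/\fz$. So it only depends on the inner lifts of the coordinate changes of $M_{\ad}$ up to arbitrary central translations.

\begin{theorem}\label{th:period}
We have $\im(\per_\fm)=\Pi(\fm)$.
\end{theorem}
\begin{proof}
Put $\Gamma:=\im(\per_\fm)$. By naturality of (\ref{eq:cohomology}), the class of $(c_{gh})$ comes from $\check H^1(\cN,\cF/\Gamma)$. Since $H^1(N_g,\Pi)=0$, the maps $\cF(N_g)\to(\cF/\Pi)(N_g)$ are surjective, so coboundaries lift. Hence $(c_{gh})$ itself is the image of a cocycle $(c'_{gh})$ with values in $\cF/\Gamma$. With $h$ and $p$ as above, we can therefore define
$$\kappa(g,\varphi):=c(g,\varphi)-(c'_{gh})_p\ \in\ \Pi/\Gamma\ \subseteq\ \cF_p/\Gamma .$$
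Along an inner map, $\kappa(g,\cdot)$ is given by a section of the constant sheaf $\Pi/\Gamma$, so it is locally constant. Moreover, $\kappa$ satisfies the first identity in (\ref{eq:cocycle}). Thus
$$(g,u)\varphi:=\big(g[\varphi],\,u+\kappa(g,\varphi)\big)$$
defines a monodromy with values in the group of permutations of $G\times\Pi/\Gamma$, acting from the right. It factors through $G$.

For $z\in\Pi$, we have $[\tau_z]=1$, so $\tau_z$ acts trivially. As $c'_{11}=0$, this gives $0=\kappa(1,\tau_z)=z+\Gamma$. Hence $\Pi=\Gamma$.
\end{proof}

\subsection{Period Groups of Symmetric Lie Algebras}

Let $\fg$ be a locally exponential Lie algebra. A \emph{group realization} is a map $e$ from $\fg$ to an abstract group that is a group homomorphism on each line through $0$ and satisfies $e(a*a')=e(a)e(a')$ near $0$. It is in particular a realization of $\fg^+$. Every germ with $e(a*a')=e(a)e(a')$ extends to a group realization by $e(a):=e(a/n)^n$. We put
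$$\Pi(\fg):=\{z\in\fz(\fg)\colon e(z)=1\text{ for every group realization }e\}.$$

\begin{lemma}\label{lem:action}
Let either $\fn=\fg^+$ and $\lambda_a(y):=a*y$, or let $\fn=\fg_-$ for an involution $\theta$ and $\lambda$ be as in {\rm(\ref{eq:action})}. Then there is a group realization $e\colon\fg\to\Aut(Q(\fn))$ with $e(x)o=E(x)$ for all $x\in\fn$. In the second case, $e(\fg_+)$ fixes $o$.
\end{lemma}
\begin{proof}
In both cases, $\lambda$ is a local action by local isomorphisms. Choose a disc $O\subseteq V$ of $\fn$ on which $\lambda_a$ is a local isomorphism into $V$ for all small $a$. For such an $a$, put $x:=\lambda_a(0)$. By (\ref{eq:linear}), we have $\lambda_a=\tau_xA$ near $0$ for an automorphism $A$ of $\fn$. Then $e(a):=\exp(x)\circ Q(A)$ satisfies $e(a)\circ E=E\circ\lambda_a$ near $0$, and hence on $O$ by Lemma~\ref{lem:identity}.

The image under $E$ of any $0$-neighborhood generates $Q(\fn)$. So $e(a*a')=e(a)e(a')$ near $0$, and the germ of $e$ extends to a group realization. For $x\in\fn$ and small $s$, we have $e(sx)E(tx)=E((s+t)x)$ for small $t$, hence for all $t$. Iterating gives $e(x)o=E(x)$. In the second case, $\lambda_a(0)=0$ for $a\in\fg_+$.
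\end{proof}

\begin{proposition}\label{prop:algebras}
Let $\fg$ be a locally exponential Lie algebra.
\begin{enumerate}
\item[\rm(1)] We have $\Pi(\fg)=\Pi(\fg^+)$, and $\fg$ is enlargeable if and only if this group is discrete.
\item[\rm(2)] If $\fm=\fg_-$ for an involution $\theta$, then $2\Pi(\fm)\subseteq\Pi(\fg)\cap\fm\subseteq\Pi(\fm)$.
\end{enumerate}
\end{proposition}
\begin{proof}
Lemma~\ref{lem:action} gives $\Pi(\fg)\subseteq\Pi(\fg^+)$ and $\Pi(\fg)\cap\fm\subseteq\Pi(\fm)$.

For the other inclusions, let $z\in\fg$ be such that $\ad z$ is nilpotent and every realization of $\fg^+$ takes the same value at $z$ and $0$. We claim that $z\in\Pi(\fg)$; only its centrality has to be shown. The adjoint action of the local group extends to a group realization $\Ad\colon\fg\to\GL(\fg)$ with $\frac d{dt}\Ad(tz)v=\Ad(tz)[z,v]$. The curve $t\mapsto\Ad(tz)v$ is polynomial by nilpotence, and periodic because $\Ad(z)=\id$. So it is constant, and $[z,v]=0$.

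The claim applies to $z\in\Pi(\fg^+)$, where $(\ad z)^2=0$. It also applies to $2z$ for $z\in\Pi(\fm)$. Indeed, $x\mapsto2x$ is a morphism $\fm\to\fg^+$, so it pulls realizations back to realizations. Further, $(\ad z)^3=0$, since $(\ad z)^2\fm=0$ and $[z,\fg_+]\subseteq\fm$.

If $\fg$ is enlargeable, the exponential function of the group is a group realization that is injective near $0$, so $\Pi(\fg)$ is discrete. Conversely, let $\Pi(\fg^+)$ be discrete. By Proposition~\ref{prop:fibers}(3), the map $e$ of Lemma~\ref{lem:action} for $\fn=\fg^+$ is injective near $0$. An abstract group generated by an embedded connected local Lie group carries a Lie group structure extending the local one near $1$ (cf.\ \cite[Th.~II.2.1]{Nee06}). So $\langle e(\fg)\rangle$ is a locally exponential Lie group with Lie algebra $\fg$.
\end{proof}

\begin{proposition}\label{prop:banach}
For Banach--Lie algebras and Banach--Lie triple systems, our period groups coincide with those of {\rm\cite{GN03}} and {\rm\cite{Klo12}}.
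\end{proposition}
\begin{proof}
We recall the description in \cite[Sec.~3.3 and Prop.~3.37]{Klo12}. For a Banach--Lie algebra $\fg$, there is a 1-connected Banach--Lie group $\widehat P$ whose Lie algebra $\widehat P(\fg)$ consists of the pairs $(\gamma,x)$, where $x\in\fg$ and $\gamma$ is a continuous path in $\fg/\fz(\fg)$ from $0$ to $x+\fz(\fg)$. Let $\pr(\gamma,x):=x$, and let $L$ be the normal subgroup generated by $\exp_{\widehat P}(\ker\pr)$. The classical period group of $\fg$ consists of the $z\in\fz(\fg)$ with $\exp_{\widehat P}(0,z)\in L$. For $\fg=S(\fm)$, which has center $\fz(\fm)$, Klotz's period group of $\fm$ consists of those with $\exp_{\widehat P}(0,z)\in L\,\langle\exp_{\widehat P}\widehat P(\fg)_+\rangle$.

By the Baker--Campbell--Hausdorff formula, $\exp_{\widehat P}$ induces a group realization $e_0\colon\fg\to H:=\widehat P/L$. Any group realization $e$ factors through $e_0$. Indeed, $e\circ\pr$ defines a local homomorphism on the 1-connected group $\widehat P$, and its global extension is trivial on $L$. This proves the assertion for Lie algebras.

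Now let $\fg=S(\fm)$ and $H_+:=\langle e_0(\fg_+)\rangle$. Klotz's group is $\fz\cap e_0^{-1}(H_+)$. It is contained in $\Pi(\fm)$ by Lemma~\ref{lem:action}. Conversely, $\theta$ induces an involution of $H$ fixing $H_+$ pointwise, and $H/H_+$ is a reflection space with $gH_+\cdot hH_+:=g\,\theta(g^{-1}h)H_+$. For small $x,y\in\fm$, formula (\ref{eq:action}) shows that $(-(x\cdot y))*2x*(-y)$ is $\theta$-fixed. So $x\mapsto e_0(x)H_+$ is a realization of $\fm$, whence $e_0(\Pi(\fm))\subseteq H_+$.
\end{proof}

\subsection{Integrability Criterion for Lie Triple Systems}

\begin{theorem}[Integrability Criterion]\label{th:main}
For a locally exponential Lie triple system $\fm$, the following are equivalent:
\begin{enumerate}
\item[\rm(a)] $\fm$ is the Lie triple system of a locally exponential symmetric space.
\item[\rm(b)] Some realization of $\fm$ in an abstract reflection space is injective near $0$.
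\item[\rm(c)] The image $\Pi(\fm)$ of $\per_\fm\colon\pi_2(M_{\ad})\to\fz(\fm)$ is discrete.
\end{enumerate}
If $\fg$ is any locally exponential symmetric Lie algebra with $\fg_-=\fm$, they are also equivalent to:
\begin{enumerate}
\item[\rm(d)] The group $\Pi(\fg)\cap\fm$ is discrete.
\end{enumerate}
Such a $\fg$ is enlargeable if and only if $\fm$ is integrable and $\Pi(\fg)\cap\fg_+$ is discrete. In particular, if $\fz(\fg)\subseteq\fm$, then {\rm(a)--(d)} are equivalent to the enlargeability of $\fg$ and to the discreteness of $\Pi(\fg)$.
\end{theorem}
\begin{proof}
The image of $\per_\fm$ is $\Pi(\fm)$ by Theorem~\ref{th:period}. The exponential map gives (a)$\Rightarrow$(b), and (b)$\Rightarrow$(c) holds by the definition of $\Pi(\fm)$. Proposition~\ref{prop:manifold} with $\fc=0$ gives (c)$\Rightarrow$(a), and Proposition~\ref{prop:algebras}(2) gives (c)$\Leftrightarrow$(d).

The group $\Pi(\fg)$ is $\theta$-invariant, so that, as in \cite[Rem.~3.15]{Klo12},
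$$2\Pi(\fg)\ \subseteq\ (\Pi(\fg)\cap\fg_+)\oplus(\Pi(\fg)\cap\fm)\ \subseteq\ \Pi(\fg).$$
Hence $\Pi(\fg)$ is discrete if and only if both summands are. The remaining assertions follow from Proposition~\ref{prop:algebras}(1).
\end{proof}

By Proposition~\ref{prop:banach}, the case of a Banach--Lie algebra $\fg$ with $\fz(\fg)=\fz(\fm)$ is \cite[Th.~3.48]{Klo12}.

\begin{corollary}
Let $\fm$ be a locally exponential Lie triple system.
\begin{enumerate}
\item[\rm(1)] If $\pi_2(M_{\ad})$ is cyclic or a torsion group, then $\fm$ is integrable.
\item[\rm(2)] If $\fm$ admits an injective morphism into an integrable system, then it is integrable.
\item[\rm(3)] For a closed subspace $\fc\subseteq\fz(\fm)$, the quotient $\fm/\fc$ is integrable if and only if the image of $\Pi(\fm)$ in $\fm/\fc$ is discrete.
\end{enumerate}
\end{corollary}
\begin{proof}
For (1), use condition (c). For (2), compose the morphism with the exponential map of the target and use (b). In (3), sufficiency is Proposition~\ref{prop:manifold}. If $\fm/\fc$ is integrable, its exponential map pulls back to a realization of $\fm$. So it is constant on the image of $\Pi(\fm)$ and injective near $0$, and this image is discrete.
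\end{proof}

\subsection{A Non-Integrable Complexification}

In Theorem~\ref{th:main}, the discreteness of $\Pi(\fg)\cap\fg_+$ cannot be replaced by the enlargeability of $\fg_+$, even for complexifications of Banach--Lie algebras.

\begin{proposition}
There is an enlargeable real Banach--Lie algebra $\fh$ for which the Lie triple system $i\fh$ is integrable, but $\fh_\CC=\fh\oplus i\fh$ is not enlargeable.
\end{proposition}
\begin{proof}
The period group of a Banach--Lie algebra $\fg$ is the image of a homomorphism $\pi_2(G_{\ad})\to\fz(\fg)$, where $G_{\ad}$ is the 1-connected group with Lie algebra $\fg/\fz(\fg)$. This homomorphism is natural for morphisms that map center into center (cf.\ \cite[Lem.~III.3]{GN03}).

For $\mathfrak k=\mathfrak{su}_2$, $\mathfrak{sl}_2(\RR)$ and $\mathfrak{sl}_2(\CC)$, let $\widehat{\mathfrak k}$ be the central extension of the centerless algebra $C^1(S^1,\mathfrak k)$ by $\RR$, $\RR$ and $\CC$, respectively, with cocycle $(f,g)\mapsto\int_{S^1}\operatorname{tr}(fg')$. Here $G_{\ad}$ is the $C^1$-loop group of the 1-connected group with Lie algebra $\mathfrak k$. By \cite{EK64} (cf.\ also \cite[Sec.~VI.1]{Nee06}), we have $\Pi(\widehat{\mathfrak{su}}_2)=\ZZ d$ for a real number $d\neq0$.

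By polar decomposition, $\mathrm{SU}_2\hookrightarrow\mathrm{SL}_2(\CC)$ induces a homotopy equivalence of loop groups, so that $\Pi(\widehat{\mathfrak{sl}}_2(\CC))=\ZZ d\subseteq\RR$. The universal covering of $\mathrm{SL}_2(\RR)$ is diffeomorphic to $\RR^3$, so that $\Pi(\widehat{\mathfrak{sl}}_2(\RR))=0$. Put
$$\fh:=\big(\widehat{\mathfrak{sl}}_2(\RR)\times\widehat{\mathfrak{sl}}_2(\RR)\big)/\RR(\sqrt2,-1),$$
and identify its center with $\RR$ by $(s,t)\mapsto s+\sqrt2\,t$. Then $\fh_\CC$ is the corresponding quotient of $\widehat{\mathfrak{sl}}_2(\CC)\times\widehat{\mathfrak{sl}}_2(\CC)$. Passing to these quotients does not change $G_{\ad}$, so naturality gives
$$\Pi(\fh)=0\qquad\text{and}\qquad\Pi(\fh_\CC)=(\ZZ+\sqrt2\,\ZZ)\,d\ \subseteq\ \fh.$$
Thus $\fh$ is enlargeable and $\fh_\CC$ is not. Since $\Pi(\fh_\CC)\cap i\fh=0$, the system $i\fh$ is integrable by Theorem~\ref{th:main}.
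\end{proof}

\begin{remark}
This is a counterexample to the implication (b)$\Rightarrow$(a) of the theorem in Section~3.7 of the arXiv version of \cite{Klo12}. The proof there treats the projection $\fg\oplus i\fg_{\ad}\to\fg$ as a homomorphism, which it is not for non-abelian $\fg$. The results of \cite{Klo12} that we have used do not depend on that theorem.
\end{remark}

\end{document}
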